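\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[The Liv\v sic theorem for diffeomorphism cocycles]
{An elementary proof of the Liv\v sic theorem for diffeomorphism cocycles, and its sharp form on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liv\v sic theorem for cocycles of diffeomorphisms, using no invariant measures, Pesin theory or holonomies. For H\"older cocycles of $C^1$ circle diffeomorphisms with trivial periodic data, we obtain a H\"older transfer map into the homeomorphism group and determine exactly when it is H\"older into $\Diff^1$. Kocsard and Potrie stated that it always is; we give a counterexample. When the fibre derivative is H\"older, the proof works in every dimension and gives their theorem on surfaces in full.
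\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transitive hyperbolic homeomorphism of a compact metric space $(M,d)$, let $N$ be a compact manifold, and let $x\mapsto\Phi_x$ be a continuous map $M\to\Diff^1(N)$. For $n\ge0$ put $\Phi^n_x=\Phi_{f^{n-1}x}\circ\dots\circ\Phi_x$ and $\Phi^{-n}_x=(\Phi^n_{f^{-n}x})^{-1}$. The Liv\v sic problem asks whether the condition
\begin{equation}\tag{P}\label{P}
\Phi^n_p=\id\quad\text{whenever } f^np=p
\end{equation}
implies that one can solve
\begin{equation}\tag{E}\label{E}
\Phi_x=u(fx)\circ u(x)^{-1}\quad\text{for all }x\in M.
\end{equation}

\subsection*{Known results}
Liv\v sic \cite{L} solved the analogous problem for abelian groups, Kalinin \cite{Ka} for matrix groups, and Grabarnik and Guysinsky \cite{GG} for Banach rings. Diffeomorphism cocycles close to the identity were treated in \cite{NT,LW}. The first global results for diffeomorphism groups are the two main theorems of Kocsard and Potrie \cite{KP}. Assuming \eqref{P}, they assert the following.

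\smallskip\noindent
\textbf{Theorem A of \cite{KP}.} If $\Phi\colon M\to\Diff^1(\R/\Z)$ is $\alpha$-H\"older, then \eqref{E} has an $\alpha$-H\"older solution $u\colon M\to\Diff^1(\R/\Z)$.

\smallskip\noindent
\textbf{Theorem B of \cite{KP}.} If $f$ is a $C^{1+\theta}$ transitive Anosov diffeomorphism, $N$ is a compact surface, each $\Phi_x$ preserves area, and $(x,t)\mapsto\Phi_x(t)$ is $C^{1+\alpha}$, then \eqref{E} has an $\alpha$-H\"older solution with values in the area-preserving $C^1$ diffeomorphisms.

\smallskip
The proofs in \cite{KP} first show that the fibre Lyapunov exponents of all invariant measures vanish, using Pesin charts for A and Katok's closing lemma for B. They then lift the stable and unstable laminations, show that orbit closures are saturated graphs, and apply the linear Liv\v sic theorem with parameters. Avila, Kocsard and Liu \cite{AKL} extended the first step to $\Diff^{1+\beta}(N)$ in every dimension, using fibred Pesin theory and ``fake invariant sets''. They quote \cite{KP} for the second step. These remain the standard references, see \cite{S}, and I know of no simpler proofs. An unpublished manuscript of Guysinsky is mentioned in \cite{AKL,GG}; I have not seen it.

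\subsection*{Results}
Let $d_0$ and $d_1$ be the usual $C^0$ and $C^1$ distances (see Section~\ref{s:prelim}). ``H\"older into $\Diff^1$'' refers to $d_1$, and all H\"older exponents lie in $(0,1]$.

\begin{theorem}\label{main}
Let $\Phi\colon M\to\Diff^1(N)$ be continuous, $\alpha$-H\"older for $d_0$, and satisfy \eqref{P}. Assume that
\begin{itemize}
\item[(a)] $N$ is the circle or an interval, or
\item[(b)] $(x,t)\mapsto D\Phi_x(t)$ is H\"older on $M\times N$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C_\eps$ with $\|D\Phi^n_x\|_\infty\le C_\eps e^{\eps|n|}$ for all $x\in M$ and $n\in\Z$.
\item[(ii)] Equation \eqref{E} has a solution $u\colon M\to\Homeo(N)$ that is $\alpha$-H\"older for $d_0$.
\item[(iii)] Let $0<\gamma\le\alpha$. If
\begin{equation}\tag{H$_\gamma$}\label{H}
\|D\Phi_x(u(x)t)-D\Phi_y(u(y)t)\|\le C\,d(x,y)^\gamma\quad\text{for all }x,y\in M,\ t\in N,
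\end{equation}
then $u$ is a $\gamma$-H\"older map into $\Diff^1(N)$. Conversely, if \eqref{E} has any $\gamma$-H\"older solution $M\to\Diff^1(N)$, then \eqref{H} holds.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In any dimension, let $\Phi$ be $\alpha$-H\"older for $d_0$ and satisfy \eqref{P} and
\[
\|D\Phi_x(s)-D\Phi_y(t)\|\le C\big(d(x,y)^\alpha+|s-t|\big)^\beta .
\]
Then \eqref{E} has an $\alpha\beta$-H\"older solution $u\colon M\to\Diff^1(N)$. Each $u(x)$ preserves every Borel probability measure that all the $\Phi_x$ preserve.
\end{corollary}

Indeed, (ii) gives \eqref{H} with $\gamma=\alpha\beta$, and each $u(x)$ will be constructed as a uniform limit of maps $\Phi^n_{x_0}$. With exponents $(1,\alpha)$ in place of $(\alpha,\beta)$, the corollary gives \emph{Theorem B in full}, with no restriction on the dimension. With $\beta=1$ it gives the conclusion of Theorem A whenever the $D\Phi_x$ are uniformly Lipschitz.

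Under the exact hypotheses of Theorem A, Theorem~\ref{main} gives a H\"older solution in $\Homeo(\R/\Z)$, and it gives the conclusion of Theorem A for every cocycle for which that conclusion is true. I do not prove Theorem A as printed, because it is false.

\begin{theorem}\label{counter}
Let $f$ be the full shift on two symbols, and give $\Diff^1(\R/\Z)$ any metric inducing the $C^1$ topology. There is a Lipschitz map $\Phi\colon M\to\Diff^1(\R/\Z)$ satisfying \eqref{P} such that no $d_0$-continuous solution of \eqref{E} takes all its values in $\Diff^1(\R/\Z)$.
\end{theorem}

The gap in \cite{KP} occurs just before Proposition 3.10. There the derivative cocycle along a Lipschitz invariant section is asserted to be Lipschitz. Up to their change of metric, this is \eqref{H} with $\gamma=\alpha$. It can fail, because $D\Phi_x(t)$ is merely continuous in $t$. So the condition in (iii) is the one that their proof uses tacitly.

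\subsection*{What is new, and what is borrowed}
The main simplification is the proof of (i). We take a finite orbit segment of \emph{extremal} growth instead of a typical point of an invariant measure. Extremality alone allows us to shadow this segment in the fibres over a periodic orbit. On the circle this needs only the mean value theorem (Section~\ref{s:circle}). In higher dimensions it needs Cramer's rule, Hadamard's inequality and Brouwer's theorem (Section~\ref{s:high}). Parts (ii) and (iii) then follow from direct estimates (Section~\ref{s:transfer}). No earlier Liv\v sic theorem is used, and the circle case is complete at the end of Section~\ref{s:transfer}. Theorem~\ref{counter} also appears to be new.

Defining $u$ on a dense orbit is Liv\v sic's idea, and proving subexponential growth first is Kalinin's. Telescoping estimates like those of Section~\ref{s:transfer} appear in \cite{NT,LW,Ka}. Closing a segment of length $n$ with about $\delta n$ extra steps is a device from \cite{GG,KS}. Differentiating along invariant sections comes from \cite{KP}. Bounding a Green's function by Cramer's rule is familiar from Schr\"odinger operators \cite{BG}.

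\section{Preliminaries}\label{s:prelim}

The letter $C$ denotes constants that may change from line to line. They never depend on the points considered or on the time $n$.

Embed $N$ in a Euclidean space, and regard $Dg(t)$ as an ambient matrix vanishing on $(T_tN)^\perp$. The chain rule holds, and $D\id(t)$ is the orthogonal projection $\Pi(t)$ onto $T_tN$, which is Lipschitz in $t$. The Lipschitz constant of $g\colon N\to N$ is at most $C(1+\|Dg\|_\infty)$. Put
\[
d_0(g,h)=\max_t|g(t)-h(t)|,\qquad d_1(g,h)=d_0(g,h)+\|Dg-Dh\|_\infty .
\]
(Adding $\big|\|D(g^{-1})\|_\infty-\|D(h^{-1})\|_\infty\big|$ to $d_1$ makes $\Diff^1(N)$ complete, and does not change which maps from $M$ are H\"older.)

We use only three standard properties of $f$: transitivity, local product structure and the Anosov closing lemma. They are part of the standing framework of \cite{KP,AKL}; see also \cite[6.4.15--17]{KH}. For some $\lambda,\delta_0>0$:
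\begin{itemize}
\item[(T)] Some point $x_0$ has a dense forward orbit $\mathcal O$.
\item[(L)] If $d(x,y)<\delta_0$, there is $z$ with $d(f^{-k}z,f^{-k}x)\le Ce^{-\lambda k}$ and $d(f^kz,f^ky)\le Ce^{-\lambda k}$ for all $k\ge0$.
\item[(C)] If $n\ge1$ and $\rho=d(x,f^nx)<\delta_0$, there is $p=f^np$ with $d(f^kx,f^kp)\le C\rho\, e^{-\lambda\min(k,n-k)}$ for $0\le k\le n$.
\end{itemize}

\begin{lemma}\label{pad}
Fix $\delta>0$. For all large $n$ and all $x\in M$, there is $p=f^qp$ with
\[
0\le q-n\le2\delta n+C\qquad\text{and}\qquad d(f^kx,f^kp)\le Ce^{-\lambda\delta n}\quad(0\le k\le n).
\]
\end{lemma}

\begin{proof}
Put $m=\lceil\delta n\rceil$, $x'=f^{-m}x$ and $n'=n+2m$. Fix $j_0$ so that the bound in (L) is less than $\delta_0/3$ for $k\ge j_0$. Fix two finite $\delta_0/3$-dense segments of $\mathcal O$, the second starting $j_0$ steps after the first ends. They provide $y$ and $j$ with
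\[
j_0\le j\le C,\qquad d(y,f^{n'}x')<\delta_0,\qquad d(f^jy,x')\le\delta_0/3 .
\]
Applying (L) to $f^{n'}x'$ and $y$, we find $z$ with $d(f^kz,f^kx')\le Ce^{-\lambda(n'-k)}$ for $k\le n'$ and $d(f^{n'+j}z,f^jy)<\delta_0/3$. Let $q=n'+j$. If $n\ge j_0$, then $d(z,f^qz)<\delta_0$, and (C) gives a point $p'=f^qp'$. Take $p=f^mp'$.
\end{proof}

\subsection*{Time reversal}
The conclusion of Lemma~\ref{pad} also holds for $f^{-1}$: read the segment backwards. The inverse maps $(\Phi_x)^{-1}$ are uniformly Lipschitz, so they too are $\alpha$-H\"older in $x$ for $d_0$. They inherit (b) if $\Phi$ satisfies it. Our proofs of (i) use the base only through Lemma~\ref{pad}, so it suffices to give them for one sign of $n$.

\section{Subexponential growth on the circle}\label{s:circle}

We prove (i) in case (a). Distances in $N$ are measured here by arc length. Let
\[
F(x,t)=(fx,\Phi_xt),\qquad \varphi(x,t)=\log|\Phi_x'(t)|,\qquad S_n=\sum_{i=0}^{n-1}\varphi\circ F^i,\qquad a_n=\max(-S_n).
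\]
The sequence $a_n$ is subadditive. It is nonnegative, since every diffeomorphism has $|g'|=1$ somewhere. Put $\chi=\lim a_n/n=\inf a_n/n$. Statement (i) for negative times says that $\chi=0$.

Fix $\delta>0$, put $\kappa=\alpha\lambda\delta$, and fix $0<\eps<\kappa/2$. For large $n$, choose $z=(x,t)$ with $S_n(z)=-a_n$. We have $a_n\ge\chi n$, and $a_j\le\chi j+o(n)$ uniformly for $j\le n$. Hence no piece of this orbit segment expands much:
\begin{equation}\label{piece}
\sum_{i=j}^{k-1}\varphi(F^iz)\le-a_n+a_j+a_{n-k}\le\eps n\qquad(0\le j\le k\le n).
\end{equation}

Take $p=f^qp$ from Lemma~\ref{pad}, so that $d_0(\Phi_{f^kx},\Phi_{f^kp})\le Ce^{-\kappa n}$ for $0\le k\le n$. Let $\Delta_k$ be the distance between $\Phi^k_xt$ and $\Phi^k_pt$. Choose $\eta>0$, independent of $n$, such that $\varphi$ changes by at most $\eps$ when each coordinate moves by at most $\eta$. As long as $\Delta_k\le\eta$, the mean value theorem gives
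\[
\Delta_{k+1}\le e^{\varphi(F^kz)+\eps}\Delta_k+Ce^{-\kappa n}.
\]
Since $\Delta_0=0$, induction and \eqref{piece} give $\Delta_k\le Cne^{(2\eps-\kappa)n}\le\eta$ for all $k\le n$, provided $n$ is large. Therefore
\[
S_n(p,t)\le S_n(z)+\eps n\le(\eps-\chi)n .
\]
But $S_q(p,t)=0$ by \eqref{P}, so $|S_n(p,t)|\le(q-n)\|\varphi\|_\infty$. Letting $n\to\infty$ gives $\chi\le\eps+2\delta\|\varphi\|_\infty$. Since $\delta$ and $\eps$ can be arbitrarily small, $\chi=0$. \qed

\section{The transfer map}\label{s:transfer}

We deduce (ii) and (iii) from (i), in any dimension. Suppose that $\rho=d(x,f^nx)<\delta_0$. Let $p$ be given by (C), and write $\hat k=\min(k,n-k)$ and $P_k=\Phi^k_p$. By \eqref{P} we also have $P_k=\Phi_p^{k-n}$. So (i) gives
\begin{equation}\label{tent}
\|D(P_k^{\pm1})\|_\infty\le C_\eps e^{\eps\hat k}\qquad(0\le k\le n).
\end{equation}

\begin{proof}[Proof of (ii)]
Fix $\eps<\alpha\lambda$. As $k$ goes from $0$ to $n$, the maps $P_k^{-1}\Phi^k_x$ go from $\id$ to $\Phi^n_x$. Two consecutive ones are $P_{k+1}^{-1}\Phi_{f^kp}\Phi^k_x$ and $P_{k+1}^{-1}\Phi_{f^kx}\Phi^k_x$. Hence
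\begin{equation}\label{ret0}
d_0(\Phi^n_x,\id)\le C\sum_{k=0}^{n-1}e^{\eps\hat k}\big(\rho e^{-\lambda\hat k}\big)^\alpha\le C\,d(x,f^nx)^\alpha .
\end{equation}

Define $u(f^jx_0)=\Phi^j_{x_0}$ for $j\ge0$. For $x\in\mathcal O$ we have $d_0(u(f^nx),u(x))=d_0(\Phi^n_x,\id)$. By \eqref{ret0}, $u$ is well defined and $\alpha$-H\"older on $\mathcal O$. It extends to an $\alpha$-H\"older map $u\colon M\to C^0(N,N)$ with $u(fx)=\Phi_x\circ u(x)$. Each $u(x)$ is onto, being a uniform limit of surjections.

It remains to prove injectivity. Fix $s\ne t$ and consider the $f$-invariant set $Z=\{x:u(x)s=u(x)t\}$. Suppose that $x\in Z$, and that $d(f^kx,f^ky)\le Ce^{-\lambda|k|}$ for all $k\ge0$ or for all $k\le0$. Along these $k$,
\[
|u(y)s-u(y)t|\le Ce^{\eps|k|}\,|u(f^ky)s-u(f^ky)t|\le Ce^{(\eps-\alpha\lambda)|k|}\longrightarrow0,
\]
so $y\in Z$. By (L), $Z$ is open. It misses the dense set $\mathcal O$, so it is empty.
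\end{proof}

\begin{proof}[Proof of (iii)]
Assume \eqref{H} and fix $\eps<\gamma\lambda/2$. With $x,n,p,\rho$ as at the start of this section and $t\in N$, put
\[
A_k=D\Phi_{f^kx}(u(f^kx)t),\qquad B_k=D\Phi_{f^kp}(u(f^kp)t).
\]
Then $\|A_k-B_k\|\le C\rho^\gamma e^{-\gamma\lambda\hat k}$. A block $B_{k-1}\cdots B_j$ is a derivative of $P_kP_j^{-1}$, so its norm is at most $Ce^{\eps(\hat\jmath+\hat k)}$ by \eqref{tent}. Write $A_k=B_k+(A_k-B_k)$ and expand the product of the $A_k$. In each term, charge the factors $e^{\eps\hat k}$ from the ends of the blocks to the adjacent differences $A_k-B_k$. Since $\hat0=\hat n=0$, we get
\[
\|A_{n-1}\cdots A_0-B_{n-1}\cdots B_0\|\le C\Big(\prod_{k=0}^{n-1}\big(1+C\rho^\gamma e^{(2\eps-\gamma\lambda)\hat k}\big)-1\Big)\le C\rho^\gamma .
\]
The first product is $D\Phi^n_x(u(x)t)$. By \eqref{P} the second is $\Pi(u(p)t)$, which is within $C\rho^\alpha$ of $\Pi(u(x)t)$. As $u(x)$ is onto,
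\begin{equation}\label{ret1}
d_1(\Phi^n_x,\id)\le C\,d(x,f^nx)^\gamma .
\end{equation}

So there is $\rho_0>0$ with the following property. If $x,y\in\mathcal O$ are $\rho_0$-close, then $u(y)u(x)^{-1}$ changes the lengths of tangent vectors by a factor between $1/2$ and $2$. Comparing with a finite $\rho_0$-dense subset of $\mathcal O$, we see that $u(x)$ and $u(x)^{-1}$ have uniformly bounded derivatives for $x\in\mathcal O$. Now \eqref{ret1} and the chain rule give $d_1(u(x),u(y))\le Cd(x,y)^\gamma$ on $\mathcal O$. Passing to limits, every $u(x)$ is $C^1$ with invertible derivative, hence a diffeomorphism, and the same estimate holds on $M$.

Conversely, let $v\colon M\to\Diff^1(N)$ be a $\gamma$-H\"older solution. Then $u(x)=v(x)v(x_0)^{-1}$ on $\mathcal O$, and hence on $M$. So $u$ is $\gamma$-H\"older into $\Diff^1(N)$. On tangent spaces,
\[
D\Phi_x(u(x)t)=Du(fx)(t)\,\big(Du(x)(t)\big)^{-1},
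\]
and \eqref{H} follows. (This converse, and nothing else in the paper, uses that $f$ is Lipschitz. That is part of the definition of hyperbolicity in \cite{AKL}, and we assume it for this assertion.)
\end{proof}

\section{Subexponential growth in any dimension}\label{s:high}

Let $\nu=\dim N$. For a matrix $A$ with singular values $\sigma_i$, put
\[
w(A)=\det(I+AA^{T})^{1/2}=\prod_i(1+\sigma_i^2)^{1/2}\ge\max(1,\|A\|).
\]
The next lemma takes the place of \eqref{piece}.

\begin{lemma}\label{det}
Let $m\ge2$ and let $A_0,\dots,A_{m-1}$ be $\nu\times\nu$ matrices. Put $A=A_{m-1}\cdots A_0$ and $W=\prod_k w(A_k)$. Define $L$ on $(\R^\nu)^{\Z/m\Z}$ by $(L\xi)_k=\xi_{k+1}-A_k\xi_k$. Then
\[
|\det L|=|\det(I-A)|\le W,\qquad\text{and}\qquad\|L^{-1}\|\le\frac{m\nu W}{|\det L|}\quad\text{if }\det L\neq0 .
\]
\end{lemma}

\begin{proof}
Eliminating $\xi_1,\dots,\xi_{m-1}$ gives the formula for $|\det L|$. Multiply the $k$th block row of $L$, whose entries are $-A_k$ and $I$, on the left by $(I+A_kA_k^T)^{-1/2}$. The resulting matrix $\tilde L$ has rows of length $1$, and
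\[
|\det\tilde L|=|\det L|/W,\qquad\|L^{-1}\|\le\|\tilde L^{-1}\| .
\]
By Hadamard's inequality, the determinant and all minors of $\tilde L$ have absolute value at most $1$. By Cramer's rule, each entry of the $m\nu\times m\nu$ matrix $\tilde L^{-1}$ has absolute value at most $W/|\det L|$.
\end{proof}

By polar decomposition, we can multiply $A_{m-1}$ on the left by an orthogonal matrix so that $-A$ becomes symmetric and positive semidefinite. This changes neither $W$ nor $w(A)$, and afterwards
\begin{equation}\label{polar}
|\det L|=\prod_i(1+\sigma_i(A))\ge w(A).
\end{equation}
In particular $w(A)\le W$, so $w$ is submultiplicative.

\begin{proof}[Proof of (i) in case (b)]
Assume first that $\partial N=\emptyset$. Let $\beta$ be a H\"older exponent of $(x,t)\mapsto D\Phi_x(t)$. The sequence $a_n=\max_{x,t}\log w(D\Phi^n_x(t))$ is subadditive. It suffices to show that $\chi=\lim a_n/n=\inf a_n/n$ is zero.

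Fix $\delta>0$, and put $\kappa=\alpha\lambda\delta$ and $\eps=\beta\kappa/4$. Fix $\ell$ with $a_\ell\le(\chi+\eps)\ell$; constants may now depend on $\ell$. Let $n=m\ell$ be large. Choose $(x,t)$ attaining $a_n$, and take $p=f^qp$ from Lemma~\ref{pad}.

\emph{The linear problem.} For $0\le k\le m$ let $t_k=\Phi_x^{k\ell}t$. Let $\psi_k$ be the exponential map at $t_k$, read in an orthonormal frame. Let $A_k$ be the matrix of $D\Phi^\ell_{f^{k\ell}x}(t_k)$ in these frames, and choose the last frame so that \eqref{polar} holds. Then $W\le e^{(\chi+\eps)n}$, and Lemma~\ref{det} gives
\begin{equation}\label{green}
|\det L|\ge e^{\chi n},\qquad\|L^{-1}\|\le m\nu e^{\eps n}.
\end{equation}

\emph{Shadowing over $p$.} Put $r=e^{-\kappa n/2}$, so that $r^\beta=e^{-2\eps n}$, and put $g_k=\psi_{k+1}^{-1}\circ\Phi^\ell_{f^{k\ell}p}\circ\psi_k$. For $0\le j\le n$, both $d(f^jx,f^jp)$ and $d_0(\Phi_{f^jx},\Phi_{f^jp})$ are at most $Cr^2$. Since $\ell$ is fixed, $g_k$ is defined for $|v|\le r$ and satisfies there
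\begin{equation}\label{close}
|g_k(0)|\le Cr^2,\qquad\|Dg_k(v)-A_k\|\le Ce^{-2\eps n}.
\end{equation}
Hence $|g_k(v)-A_kv|\le Cre^{-2\eps n}$. By \eqref{green}, for large $n$ the continuous map
\[
\xi\longmapsto L^{-1}\big(g_k(\xi_k)-A_k\xi_k\big)_{0\le k<m}
\]
sends the convex set $\{\max_k|\xi_k|\le r\}$ into itself. By Brouwer's theorem it has a fixed point, which satisfies $\xi_{k+1}=g_k(\xi_k)$ for $0\le k<m$. (The convention $\xi_m=\xi_0$ is only a boundary condition; the charts $\psi_m$ and $\psi_0$ are unrelated.)

\emph{Comparing determinants.} Form $L'$ from the matrices $B_k=Dg_k(\xi_k)$ as in Lemma~\ref{det}. By \eqref{green} and \eqref{close}, $\|L^{-1}L'-I\|\le Cme^{-\eps n}$. So for large $n$,
\[
|\det(I-B_{m-1}\cdots B_0)|=|\det L'|\ge(1-Cme^{-\eps n})^{m\nu}|\det L|\ge\tfrac12e^{\chi n}.
\]
But $B_{m-1}\cdots B_0$ is a derivative of $\psi_m^{-1}\Phi^n_p\psi_0$, and $\Phi^n_p=\Phi_p^{n-q}$ by \eqref{P}. Its norm is therefore at most $C\Lambda^{q-n}$, where $\Lambda\ge1$ bounds the derivatives of all the maps $(\Phi_y)^{-1}$. Thus $e^{\chi n}\le C\Lambda^{2\nu\delta n}$, and $\chi\le2\nu\delta\log\Lambda$. Since $\delta$ is arbitrary, $\chi=0$. This proves Theorem~\ref{main} for closed $N$.

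\emph{Manifolds with boundary.} Regard $N$ as a domain in a closed manifold. A linear extension operator, followed by nearest-point projection, extends the $\Phi_x$ to embeddings of a fixed neighbourhood of $N$, with the same H\"older properties. The extensions are injective and map $N$ onto $N$, so an orbit with one point in $N$ lies entirely in $N$. The argument above therefore applies as soon as some $t_k$ is farther than $r$ from $\partial N$.

At points of $\partial N$, the matrix $D\Phi^n_x$ is block triangular. Theorem~\ref{main} for $\partial N$ gives a transfer map $u$ there and bounds the tangential block. Along the sections $x\mapsto u(x)t\in\partial N$, the normal block is a uniformly H\"older scalar cocycle with trivial periodic data. It is bounded by the argument for (iii). So $D\Phi^n_x$ grows at most linearly on $\partial N$. If $\chi>0$, we can therefore choose $\ell$ so that also $w(D\Phi^\ell_y(s))<e^{\chi\ell}$ for all $y\in M$ and all $s$ in a neighbourhood $V$ of $\partial N$. Since $\prod_kw(A_k)\ge e^{\chi n}$, some $t_k$ lies outside $V$, as required.
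\end{proof}

\section{The counterexample}

We prove Theorem~\ref{counter}. The idea is that an arbitrarily small smooth displacement can switch a narrow bump of a fixed $C^1$ map on or off. This lets a Lipschitz cocycle react strongly to remote coordinates.

Let $M=\{0,1\}^\Z$, $(fx)_j=x_{j+1}$ and $d(x,y)=2^{-\min\{|j|:x_j\ne y_j\}}$. Let $d_G$ be the given metric on $\Diff^1(\R/\Z)$. Consider the disjoint arcs $I_k=(2^{-k-1},2^{-k})$, $k\ge1$. If diffeomorphisms compactly supported in the $I_k$ tend to $\id$ in $C^1$, then their product converges in $\Diff^1(\R/\Z)$.

\subsection*{The maps}
Choose smooth diffeomorphisms $T_k\neq\id$, compactly supported in $I_k$, one after another. Take $T_k$ so close to $\id$ that $d_1(T_k^{\pm1},\id)\le64^{-k}$, and that $d_G(RT_k^{\pm1},R)\le64^{-k}$ for the finitely many $R=\prod_{j<k}T_j^{e_j}$ with $e_j\in\{0,\pm1\}$. For a sequence $a=(a_k)_{k\ge1}$ of zeros and ones, put $H(a)=\prod_kT_k^{a_k}$. Then
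\begin{equation}\label{Hlip}
d_G\big(H(a)^{\pm1},H(a')^{\pm1}\big)\le64^{-k}\quad\text{if }a_j=a'_j\text{ for all }j\le k.
\end{equation}

Choose arcs $J_k=(c_k-\ell_k,c_k+\ell_k)\subset I_k$ with $T_k(J_k)\cap J_k=\emptyset$. Fix a smooth function $\theta$ supported in $(-1,1)$, with $\theta'>-1$ and $\theta(s)=s$ near $0$. Put
\[
g_k(t)=t+k^{-1/2}\ell_k\,\theta\Big(\frac{t-c_k}{\ell_k}\Big),\qquad g=\prod_kg_k,\qquad h_k=g_k^{-1}T_k^{-1}g_kT_k .
\]
Since $g_k\to\id$ in $C^1$, $g$ is a $C^1$ diffeomorphism. The point $T_k^{-1}c_k$ lies outside $J_k$, so $h_k$ fixes it with multiplier $1+k^{-1/2}$.

On $I_k$ we have $H(a)^{-1}gH(a)=g_kh_k^{a_k}$, as one sees by checking $a_k=0$ and $a_k=1$. Hence, for any two sequences $a$ and $b$,
\begin{equation}\label{six}
H(b)^{-1}\,g^{-1}\,H(b)\,H(a)^{-1}\,g\,H(a)=h_k^{\,a_k-b_k}\quad\text{on }I_k .
\end{equation}
All these maps preserve each $I_k$ and are the identity outside $\bigcup_k I_k$.

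\subsection*{The cocycle}
Let $U=\{x:x_0x_1\dots x_5=100000\}$. The clopen sets $U,fU,\dots,f^5U$ are disjoint. Define
\[
a_k(x)=\mathbf 1_U(x)\,\mathbf 1_U(f^{6k}x),\qquad b_k(x)=a_k(f^{-6k}x).
\]
Both functions vanish off $U$. For $x\in U$, with $a=a(x)$ and $b=b(x)$, let $\Phi_x,\Phi_{fx},\dots,\Phi_{f^5x}$ be, in this order,
\[
H(a),\quad g,\quad H(a)^{-1},\quad H(b),\quad g^{-1},\quad H(b)^{-1}.
\]
Let $\Phi=\id$ elsewhere. The functions $a_k$ and $b_k$ depend only on the coordinates with $|j|\le6k+5$. So $\Phi$ is Lipschitz by \eqref{Hlip}.

We check \eqref{P}. On a periodic orbit that misses $U$, every $\Phi_p$ is the identity. On any other periodic orbit the return maps are conjugate to each other, so we may assume that $p=f^np\in U$. By \eqref{six}, $\Phi^n_p$ equals $h_k^{e}$ on $I_k$, where $e=\sum_{j=0}^{n-1}(a_k-b_k)(f^jp)$. This sum is zero because $b_k=a_k\circ f^{-6k}$.

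\subsection*{No differentiable solution}
Let $x$ have $x_j=1$ exactly for $j\in\{0,6,12,\dots\}$. As $n\to\infty$, the points $f^{-6n}x$ tend to the zero sequence $o$, and the points $f^{6n}x$ tend to a point $p$ of period $6$. The cocycle is the identity along the backward orbit of $x$. For $i\ge0$ we have $a_k(f^{6i}x)=1$, while $b_k(f^{6i}x)=1$ exactly when $i\ge k$. Thus
\[
\Phi^{12n}_{f^{-6n}x}=h_k^{\min(n,k)}\quad\text{on }I_k .
\]
These maps converge uniformly to the homeomorphism $h=\prod_kh_k^k$. So every $d_0$-continuous solution of \eqref{E} satisfies $u(p)=h\circ u(o)$. But $h$ has fixed points with multipliers $(1+k^{-1/2})^k\to\infty$, so it is not Lipschitz. Hence $u(p)$ and $u(o)$ cannot both be $C^1$ diffeomorphisms. \qed

\begin{remark}
The same example works for every finite $r>1$. Require also $\|T_k^{\pm1}-\id\|_{C^{r+1}}\le64^{-k}$. Replace the amplitude $k^{-1/2}\ell_k$ by $k^{-1/2}\ell_k^r$, and take $\theta\in C^r$ with $\theta(s)=s^r$ for small $s\ge0$. Then $g$ is $C^r$, and $\Phi$ is Lipschitz for the $C^r$ norm. However,
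\[
h(c_k+s)=g_k^{-k}(c_k+s)=c_k+s-k^{1/2}s^r+o(s^r)\qquad(s\downarrow0),
\]
so $h$ is not $C^r$. Over a shift, some loss of fibre regularity is therefore unavoidable. For this reason Corollary~\ref{cor} does not repeat the assertion $u(x)\in\Diff^r(N)$ made for $\Diff^r$ cocycles in \cite[Corollary 1.2]{KP} and \cite[Theorem 1.1]{AKL}. The conjugacy theorems of \cite{S} do allow such a loss.
\end{remark}

\end{document}
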